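# A Short Proof of the Polynomial Pass Lower Bound for K-Cores and Degeneracy

Claude

*Autonomous unpublished manuscript*

## Abstract

Assadi, Ghosh, Loff, Mittal, and Mukhopadhyay [CCC 2024] proved that computing the degeneracy of an $n$-vertex graph in $p$ streaming passes takes $\Omega(n^2/p^3-(n\log n)/p)$ space. Their proof uses a four-player game in which every pointer is hidden inside an instance of set intersection. This prompts a question:

> *Do the pointers have to be hidden?*

We show that they do not. Peeling a graph on $O(m)$ vertices can look up an entry in a table of $m^2$ bits, so one can reduce from **two-player pointer chasing** over a much larger universe. When the pointers are given by **piecewise affine** functions, the communication lower bound follows from a variance calculation and Jensen's inequality.

This gives a space lower bound of $\Omega(n^2/p^3)-O(\log n)$. The proof is self-contained and uses neither information theory nor the hardness of set intersection.

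## 1 Introduction

A graph streaming algorithm reads the edges of an $n$-vertex graph in one or more passes. It is *semi-streaming* if it uses $\widetilde O(n)$ bits of memory. This paper gives an elementary proof that such algorithms need polynomially many passes to compute $k$-cores or degeneracy.

### 1.1 Polynomial Pass Lower Bounds

The usual route to a polynomial pass lower bound is to show that two players who split the edges need far more than $n$ bits of communication. If the problem has a cheap protocol with many rounds, one needs a tradeoff between rounds and communication instead.

Pointer chasing is the classical source of such tradeoffs [NW93, Yeh20]; see [MYZ25, Vio25] for recent analyses. But if each pointer is represented by an edge, the graph has $O(n)$ edges and fits in memory. Assadi, Chen, and Khanna [ACK19] overcame this with *Hidden Pointer Chasing* (HPC), in which each pointer is the unique common element of two sets held by different players.

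### 1.2 $k$-Cores and Degeneracy

The *$k$-core* of a graph $G$ is the largest vertex set in which every vertex has at least $k$ neighbors. The *degeneracy* $\kappa(G)$ is the largest $k$ for which this set is non-empty.

Assadi, Ghosh, Loff, Mittal, and Mukhopadhyay [AGLMM24] showed that both problems have two-player protocols of cost $\widetilde O(n)$, yet require $\widetilde\Omega(n^{1/3})$ semi-streaming passes. Recent work continues to quote this bound [BCF+26, GJ26], and we know of no other proof of it.

Their proof starts from the information complexity of set intersection. An amplification argument extends that bound to protocols that only "almost solve" the problem, as measured by triangular discrimination. A direct sum argument and an induction on rounds then give a lower bound for multilayer HPC. Finally, a reduction tracks the minimum-degree peeling of a gadget graph through a list of degree invariants.

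> **Motivating question.** *Can the same bound be obtained from an elementary two-player pointer chasing argument?*

### 1.3 Our Results

> **Result 1** (Formalized in Theorem 5.1). Deciding whether $\kappa(G)\le k$ in $p$ passes takes $\Omega(n^2/p^3)-O(\log n)$ bits of space, even with randomization.

This contains the main theorem of [AGLMM24] (Theorem 5.1 in the arXiv version), with no logarithmic loss. Indeed, their bound $\Omega(n^2/p^3-(n\log n)/p)$ is positive only when $p<\sqrt n$. In that range $n^2/p^3>\sqrt n$, which absorbs our additive term.

Our hard instances need only two players. We therefore also get a tradeoff in the same model as their $\widetilde O(n)$ protocol.

> **Result 2** (Formalized in Theorem 5.1). Two players who split the edges of $G$ need $\Omega(n^2/r^2)-O(r\log n)$ bits to decide whether $\kappa(G)\le k$ in $r$ rounds.

We bypass HPC altogether, so we do not reprove the bounds of [AGLMM24] for HPC itself.

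## 2 Overview

### 2.1 Affine Pointer Chasing

Each of our functions is a table with $N$ entries of $O(\log N)$ bits. Arbitrary functions $[N]\to[N]$ would lose a factor of $\log N$, because the players could save a round by sending one bit from each entry of the last table.

Instead, we let a pointer be a field element $z$. Its leading bits select an entry $(\alpha,\beta)$, and the next pointer is $\alpha z+\beta$. Each entry thus produces many pairwise independent pointers. As a result, the total bias that a protocol can create is *linear* in its cost. This removes the quadratic loss for which [Yeh20, AGLMM24] needed triangular discrimination.

Our induction on rounds is that of Nisan and Wigderson [NW93]. From [AGLMM24] we take the idea of using independent layers and charging the communication only once across all of them. The problem itself is a form of the alternating extraction of Dziembowski and Pietrzak [DP07], where each step samples a table entry and then hashes it, as in [Vad04].

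### 2.2 Reduction to Degeneracy

Peeling is a threshold process: a vertex disappears once enough of its neighbors have. Anderson and Mayr [AM84] showed that it can evaluate circuits. It is also known that any Boolean function of $a$ bits has a circuit with $O(2^{a/2})$ gates of unbounded fan-in [Dan96]. One splits the address into a row and a column, and stores the truth table in the wires.

Our main observation is that these two ideas together can replace the hiding of pointers. We store a table of $O(N\log N)$ bits in the edges among $O(\sqrt{N\log N})$ vertices. A graph on $n$ vertices then holds $r$ tables of $\Theta(n^2/r^2)$ bits each, and saving a round costs about as much as sending a table. A $p$-pass algorithm with space $s$ sends $O(ps)$ bits in $r=2p$ rounds, which gives the bound $n^2/p^3$.

As in [AGLMM24], auxiliary vertices adjust the degrees, and one value of the answer makes the whole graph peel away.

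## 3 Preliminaries

Graphs are simple, undirected, and unweighted. Each edge appears once per pass, in the same order every time. Algorithms and protocols may use public randomness and must be correct with probability at least $2/3$ on every input. We write $\log$ for $\log_2$.

### 3.1 The Affine Pointer Chasing Problem

Let $N=2^\ell$ with $\ell\ge1$, and let $\mathbb F$ be the field with $N^3$ elements. Fix a basis over $\mathbb F_2$, so that elements are strings of $3\ell$ bits. The first $\ell$ bits divide $\mathbb F$ into $N$ *blocks* of size $N^2$.

A function $f:\mathbb F\to\mathbb F$ is *piecewise affine* if on each block $B$ it has the form $f(z)=\alpha_Bz+\beta_B$. In a *random* piecewise affine function, the $2N$ coefficients are independent and uniform in $\mathbb F$.

**Definition 3.1.** An instance of **Affine Pointer Chasing**, $\mathsf{APC}_{N,r}$, consists of piecewise affine functions $f_1,\dots,f_r$. Alice holds those with even index and Bob those with odd index. Set $z_0=0$ and $z_j=f_j(z_{j-1})$. The goal is to output the first bit of $z_r$.

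### 3.2 $r$-Round Protocols

An *$r$-round protocol* consists of $r$ alternating messages, the first from Alice. Its output is determined by the transcript and the public coins. Thus in $\mathsf{APC}_{N,r}$, message $j$ comes from the player who does *not* hold $f_j$. The *cost* of a protocol is the maximum total number of bits sent.

We use two basic facts about deterministic protocols. First, a protocol of cost $C$ has at most $2^C$ transcripts. Second, the input pairs that produce a given sequence of initial messages form a product set. Hence independent inputs remain independent when we condition on those messages (the *rectangle property*).

### 3.3 Distance From Uniform

For a random variable $X$ in $\mathbb F$, its total variation distance from uniform is
$$\Delta(X)=\sum_{y\in\mathbb F}\max\{0,\ \Pr[X=y]-1/|\mathbb F|\}.$$
We write $\Delta(X\mid\mathcal E)$ for the same quantity conditioned on an event $\mathcal E$. The symbols $\mathbb E_y$ and $\mathbb E_z$ denote uniform averages over $\mathbb F$. Every $g:\mathbb F\to[0,1]$ satisfies
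$$\mathbb E[g(X)]-\mathbb E_y[g(y)]\le\Delta(X).\tag{1}$$
Equality holds when $g$ is the indicator of $\{y:\Pr[X=y]>1/|\mathbb F|\}$.

## 4 A Lower Bound for Affine Pointer Chasing

**Theorem 4.1.** *Every $r$-round protocol for $\mathsf{APC}_{N,r}$ has cost at least $(N/6-4r)\log N$.*

We first show that a fixed test is very unlikely to correlate with a random input. We then bound the progress of each round by a test that depends on the transcript. Summing over transcripts finishes the proof.

### 4.1 Fixed Tests Have Little Advantage

A *test* is a function $g:\mathbb F\times\mathbb F\to\{0,1\}$. Its *advantage* on $f:\mathbb F\to\mathbb F$ is
$$\operatorname{adv}(g,f)=\mathbb E_z\big[g(z,f(z))-\mathbb E_y[g(z,y)]\big].$$

**Lemma 4.2.** *For a fixed test $g$ and a random piecewise affine $f$,*
$$\mathbb E\big[N^{N\cdot\operatorname{adv}(g,f)}\big]\le2.$$

*Proof.* Let $Y_z=g(z,f(z))-\mathbb E_y[g(z,y)]$, and let $X_B\in[-1,1]$ be the average of $Y_z$ over the block $B$. Then $N\cdot\operatorname{adv}(g,f)=\sum_BX_B$, and the $N$ variables $X_B$ are independent.

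For distinct $z,z'\in B$, the map $(\alpha,\beta)\mapsto(\alpha z+\beta,\alpha z'+\beta)$ is a bijection of $\mathbb F^2$. So the $N^2$ variables $Y_z$ with $z\in B$ are pairwise independent, with mean $0$ and variance at most $1/4$. Therefore $\mathbb E[X_B]=0$ and $\mathbb E[X_B^2]\le1/(4N^2)$.

For $|x|\le1$, the exponential series gives
$$N^x\le1+x\ln N+x^2\sum_{i\ge2}\frac{(\ln N)^i}{i!}\le1+x\ln N+Nx^2.$$
Hence $\mathbb E[N^{X_B}]\le1+1/(4N)$. The product over the $N$ blocks is at most $e^{1/4}<2$. ∎

### 4.2 The Progress Made in One Round

Take an $r$-round protocol of cost $C$, and let $f_1,\dots,f_r$ be independent random piecewise affine functions. Fix the coins so that the protocol is deterministic and is correct with probability at least $2/3$ on this input.

Append $z_{j-1}$ to message $j$, for every $j$. This is still a valid protocol: $z_0$ is known, and for $j\ge2$ the sender holds $f_{j-1}$ and has just received $z_{j-2}$. Let $\Pi_j$ denote the first $j$ messages of the new protocol. Then $\Pi_r$ takes at most $2^CN^{3r}$ values. Define
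$$\delta_j=\mathbb E_{\pi\sim\Pi_j}\big[\Delta(z_j\mid\Pi_j=\pi)\big].$$

**Lemma 4.3.** *Let $1\le j<r$. There are tests $g_\pi$, one for each value $\pi$ of $\Pi_j$, such that*
$$\delta_{j+1}\le\delta_j+\mathbb E\big[\operatorname{adv}(g_{\Pi_j},f_{j+1})\big].$$

*Proof.* Fix $\pi$. For each $z\in\mathbb F$, put $d(z)=\Delta(f_{j+1}(z)\mid\Pi_j=\pi)\in[0,1]$. Let $g_\pi(z,\cdot)$ be the indicator that attains equality in (1) for this conditional distribution. Then
$$\mathbb E_z[d(z)]=\mathbb E\big[\operatorname{adv}(g_\pi,f_{j+1})\mid\Pi_j=\pi\big].$$

Given $\Pi_j=\pi$, the two players' inputs are independent. Message $j+1$ is a function of its sender's input, and $f_{j+1}$ belongs to the other player. Conditioning further on this message therefore fixes $z_j$ without changing the distribution of $f_{j+1}$. So, given the message, $z_{j+1}=f_{j+1}(z_j)$ is at distance exactly $d(z_j)$ from uniform.

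Applying (1) to the function $d$ gives
$$\mathbb E[d(z_j)\mid\Pi_j=\pi]\le\Delta(z_j\mid\Pi_j=\pi)+\mathbb E_z[d(z)].$$
Averaging over $\pi$ proves the lemma. ∎

### 4.3 Putting It All Together

*Proof of Theorem 4.1.* The pointer $z_1=f_1(0)$ is uniform and independent of Alice's input, so $\delta_1=0$. The transcript $\Pi_r$ determines the output, and exactly half of the elements of $\mathbb F$ begin with that bit. By (1), the success probability is at most $1/2+\delta_r$. Thus $\delta_r\ge1/6$.

For each value $\tau$ of $\Pi_r$, let $\tau_j$ be its first $j$ messages, and define the random variable
$$S_\tau=\sum_{j=1}^{r-1}\operatorname{adv}(g_{\tau_j},f_{j+1}).$$
It is defined on all inputs, whether or not they produce $\tau$. Summing Lemma 4.3 over $j$ gives $\mathbb E[S_{\Pi_r}]\ge1/6$.

For a fixed $\tau$, the tests in $S_\tau$ are fixed and the functions are independent. So Lemma 4.2 bounds the unconditional expectation $\mathbb E[N^{NS_\tau}]$ by $2^r\le N^r$. By Jensen's inequality,
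$$N^{N/6}\le\mathbb E\big[N^{NS_{\Pi_r}}\big]\le\sum_\tau\mathbb E\big[N^{NS_\tau}\big]\le2^CN^{3r}\cdot N^r.$$
Taking logarithms completes the proof. ∎

## 5 Reduction From Affine Pointer Chasing to Degeneracy

**Theorem 5.1.** *Consider the problem of deciding, for a given integer $k$ and an $n$-vertex graph $G$, whether $\kappa(G)\le k$. The following hold for all $n\ge2$ and $r,p\ge1$, with absolute implied constants.*

1. *If the edges are partitioned between two players, every $r$-round protocol has cost at least $\Omega(n^2/r^2)-O(r\log n)$.*
2. *Every $p$-pass streaming algorithm uses at least $\Omega(n^2/p^3)-O(\log n)$ bits of space.*

Consequently, semi-streaming algorithms need $\widetilde\Omega(n^{1/3})$ passes to compute $\kappa(G)$ or to test whether a given core is empty. The same holds for finding a degeneracy ordering, since one more pass recovers $\kappa(G)$ as the largest number of later neighbors of a vertex.

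### 5.1 Construction of the Gadget Graph

Fix an instance of $\mathsf{APC}_{N,r}$. We write it as a program, turn the program into a network $H$, and pad $H$ to obtain $G$.

**The program.** An *instruction* reads $a\ge0$ previously written bits, applies a table $T:\{0,1\}^a\to\{0,1\}^b$, and writes the result as $b\ge1$ new bits. The first instruction has $a=0$ and writes $z_0$. Then, for $j=1,\dots,r$:

- One *large* instruction reads the first $\ell$ bits of $z_{j-1}$ and writes the coefficients $(\alpha,\beta)$ of $f_j$ on that block. Here $a=\ell$ and $b=6\ell$.
- A fixed sequence of $O(\ell^3)$ instructions with $a\le2$ and $b=1$ computes $z_j=\alpha z_{j-1}+\beta$. This many suffice because each bit of a product is a bilinear form over $\mathbb F_2$.

Only the tables of the large instructions depend on the instance.

**The network $H$.** A *network* is a graph in which each vertex $w$ has an integer threshold $\theta(w)\ge0$. Initially no vertex has fired. A vertex *fires* once at least $\theta(w)$ of its neighbors have fired, and this continues for as long as possible.

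We go through the instructions in order. Suppose the current one has table $T$, reads $x_1,\dots,x_a$, and writes $y_1,\dots,y_b$. Choose a split $a=a_1+a_2$, and view the argument of $T$ as a pair $(u,v)\in\{0,1\}^{a_1}\times\{0,1\}^{a_2}$. Add the following new vertices. The copies and rows mentioned in the list are always those of the current instruction.

- **Literals.** For each $i\in[b]$, add vertices $[y_i=0]$ and $[y_i=1]$ of threshold $1$.
- **Copies.** For each $q\in[a]$ and $\sigma\in\{0,1\}$, add $b+1$ *copies* of the existing literal $[x_q=\sigma]$. Each has threshold $1$ and is joined to that literal.
- **Rows.** For each $u$, add a *row* $u$ of threshold $a_1(b+1)$. Join it to all copies of $[x_q=u_q]$, for every $q\in[a_1]$.
- **Cells.** For each $v$, $i\in[b]$, and $\sigma\in\{0,1\}$, add a *cell* $(v,i,\sigma)$ of threshold $a_2(b+1)+1$. Join it to
  - all copies of $[x_{a_1+q}=v_q]$, for every $q\in[a_2]$;
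  - every row $u$ with $T(u,v)_i=\sigma$;
  - the literal $[y_i=\sigma]$.

Let $t$ be the literal stating that the first bit of $z_r$ is $1$. Let $h$ be the number of vertices of $H$. Every threshold is at most $h$.

**The size of $H$.** An instruction adds $2b+2a(b+1)+2^{a_1}+2b\cdot2^{a_2}$ vertices. For large instructions, choose $a_2=\lfloor\frac12\log(N/\ell)\rfloor$. This gives at most $2\sqrt{N\ell}$ rows and $12\sqrt{N\ell}$ cells. For all other instructions, choose $a_2=0$. Then
$$h=O\big(r(\sqrt{N\ell}+\ell^3)\big)=O\big(r\sqrt{N\log N}\big).$$

**The graph $G$.** Set $k=h+2$ and extend $H$ as follows.

1. Add two disjoint complete bipartite graphs $K_{k-1,k+1}$. Let $P$ be the union of their smaller sides and $R$ the union of their larger sides.
2. Add a cycle through all vertices of $R\cup\{t\}$.
3. Fix an order on $P$. Join each $w\in V(H)$ to the initial segment of $P$ that brings its degree to exactly $k+\theta(w)$.

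The last step is possible because the degree of $w$ before it is at most $h+1\le k$, while $k+\theta(w)\le k+h=|P|$.

The graph $G$ is simple and has $5h+8$ vertices. Every vertex of $R$ has degree exactly $k+1$, and every vertex of $P$ has $k+1$ neighbors in $R$.

### 5.2 The Analysis

**Lemma 5.2.** *A literal of $H$ fires if and only if it is true in the execution of the program.*

*Proof.* For each instruction, let $(u^*,v^*)$ be the string it actually reads. Call the following vertices *good*: the true literals, their copies, and in each instruction the row $u^*$ and the $b$ cells $(v^*,i,T(u^*,v^*)_i)$.

All good vertices fire, by induction over the instructions. Once the true input literals of an instruction have fired, their copies fire. The row $u^*$ follows, then the good cells, and then the true output literals.

Next, every vertex that is not good has fewer good neighbors than its threshold:

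- A false literal is adjacent only to its copies and to cells carrying the wrong value $\sigma$. None of these is good.
- A copy of a false literal is adjacent only to that literal, to rows $u\ne u^*$, and to cells with $v\ne v^*$. None of these is good.
- A row $u\ne u^*$ is adjacent to at most $(a_1-1)(b+1)$ good copies and $b$ good cells. The total is less than $a_1(b+1)$.
- A cell with $v\ne v^*$ is adjacent to at most $(a_2-1)(b+1)$ good copies, one good row, and one good literal. The total is at most $a_2(b+1)$, since $b\ge1$.
- A cell $(v^*,i,\sigma)$ with $\sigma\ne T(u^*,v^*)_i$ is not adjacent to the row $u^*$, and its literal is false. It has only $a_2(b+1)$ good neighbors.

So no vertex can be the first one outside the good set to fire. ∎

**Lemma 5.3.** *We have $\kappa(G)\le k$ if and only if $t$ fires in $H$.*

*Proof.* Suppose that $t$ does not fire, and delete from $G$ all vertices that fire in $H$. A remaining vertex $w$ of $H$ loses at most $\theta(w)-1$ neighbors, so it keeps at least $k+1$. Each vertex of $P\cup R$ keeps at least $k+1$ neighbors in $P\cup R\cup\{t\}$. Hence $\kappa(G)\ge k+1$.

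Suppose that $t$ fires, and let $K$ be the $(k+1)$-core of $G$. A vertex $w$ that fires has at least $\theta(w)$ neighbors that fired earlier, and so at most $k$ other neighbors in $G$. By induction on the firing order, no such vertex is in $K$. In particular, $t\notin K$.

A vertex of $R$ has degree $k+1$, so it can lie in $K$ only if all its neighbors do. Walking around the cycle from $t$ shows that $K\cap R=\emptyset$. A vertex of $P$ has at most $h<k$ neighbors outside $R$, so $K\cap P=\emptyset$ as well. Only the $h<k$ vertices of $H$ remain, and therefore $K$ is empty. ∎

### 5.3 Completing the Reduction

*Proof of Theorem 5.1.* The graph $G$ has at most $c\,r\sqrt{N\log N}$ vertices, for an absolute constant $c\ge1$. Given $n$ and $r$, let $N\ge2$ be the largest power of two for which this quantity is at most $n$. If there is none, then $n=O(r)$ and part 1 is trivial. Otherwise $N\le n^2$, and maximality gives
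$$4N\log N\ge2N\log(2N)>\frac{n^2}{c^2r^2}.$$
Add isolated vertices so that $G$ has exactly $n$ vertices.

The vertex set, the thresholds, and $k$ do not depend on the instance. The only edges that do are the row–cell edges of the large instructions and the edges from those rows and cells to $P$. For the $j$-th large instruction, all of these are determined by $f_j$ alone. Give them to the player who holds $f_j$, and give all remaining edges to Alice. The players thus obtain a partition of the edges of $G$ without communicating.

By Lemmas 5.2 and 5.3, $\kappa(G)\le k$ exactly when the first bit of $z_r$ is $1$. An $r$-round protocol for degeneracy therefore solves $\mathsf{APC}_{N,r}$. By Theorem 4.1, its cost is at least
$$\frac{N\log N}{6}-4r\log N\ \ge\ \frac{n^2}{24c^2r^2}-8r\log n.$$
This proves part 1.

For part 2, run a $p$-pass algorithm with space $s$ on Alice's edges followed by Bob's. In each pass, Alice sends the memory state to Bob and Bob sends the updated state back. In the last pass, he sends the answer instead. This is a $2p$-round protocol of cost at most $(2p-1)s+1$. Part 1 with $r=2p$ gives $s\ge\Omega(n^2/p^3)-O(\log n)$. ∎
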